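\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}

\title{Multidimensional pressureless flow with a nonlinear velocity law: focusing construction and generic breakdown of entropy solutions}
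\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that entropy solutions of
\[
\partial_t\rho+\diver\bigl(\rho f(u)\bigr)=0,\qquad
\partial_t(\rho u)+\diver\bigl(\rho u\otimes f(u)\bigr)=0
\]
can cease to exist in finite time in every dimension $d\ge3$. For an open and dense set of smooth monotone velocity laws $f$, we construct a $C^\infty$ initial velocity and a mass distribution on a line whose evolution is classical and unique up to time one. No measure solution satisfying the convex entropy inequalities exists on any longer interval. Stickiness is not assumed: particles may cross, and clusters may form and exchange momentum. The same statement holds within the class of gradient laws. For explicit gradient laws arbitrarily close to $f(u)=u$, the Lagrangian equation $\partial_tX=f(\E[U_0\mid X(t)])$ also has no solution beyond time one, even without an entropy condition. Thus neither formulation of the one-dimensional global existence theory extends to three dimensions.
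\end{abstract}

\tableofcontents

\section{Introduction}

We consider the system
\begin{equation}\label{eq:system}
\partial_t\rho+\diver(\rho f(u))=0,\qquad
\partial_t(\rho u)+\diver(\rho u\otimes f(u))=0
\quad\text{in }\R^d\times(0,T).
\end{equation}
The unknowns are a mass measure $\rho$ and a physical velocity $u\in\R^d$. The smooth map $f:\R^d\to\R^d$ gives the transport velocity. Let $\mathcal V$ be the set of smooth laws with
\begin{equation}\label{eq:law}
\xi\cdot\nabla f(u)\xi>0\qquad(u\in\R^d,\ \xi\ne0),
\end{equation}
and let $\mathcal V_H$ be the subset of gradients $f=\nabla H$. Both carry the topology of locally uniform convergence of all derivatives. The classical pressureless Euler system corresponds to $H(u)=|u|^2/2$.

For $d=1$, condition \eqref{eq:law} reads $f'>0$, and Cao, Huang and Tang \cite{CHT} proved global well-posedness for measure data. Two properties of their solution are meaningful in every dimension. It satisfies an entropy inequality for each convex function of $u$. Its trajectories also solve
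\begin{equation}\label{eq:flow}
\partial_tX=f\bigl(\E[U_0\mid X(t)]\bigr),
\end{equation}
where $U_0$ is the initial physical velocity of a particle. Both properties say that collisions can only average physical velocities.

The basic question in several dimensions is whether a flow can be continued past its first singularity with either property. We answer it negatively for $d\ge3$.

\subsection{Previous work and contribution}

For the classical law, the convex entropy inequalities go back to Bouchut \cite{Bouchut}. One-dimensional global solutions were constructed in \cite{ERS,BG}, and uniqueness under an Oleinik condition was proved in \cite{HW}. Equation \eqref{eq:flow} was introduced by Dermoune \cite{Dermoune}, and it underlies the uniqueness proof of Hynd and Kim \cite{HK}. Nonlinear laws were treated by Huang \cite{Huang} and in \cite{CHT}.

In higher dimensions, continuation past collisions is recorded as an open problem in \cite{HK}. Cavalletti, Sedjro and Westdickenberg \cite{CSW} obtained measure-valued solutions. Bianchini and Daneri \cite{BD} showed that, for weakly generic data, the free flow is the only dissipative solution. Sever \cite{Sever} formulated the problem through \eqref{eq:flow} and a sticking rule.

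The closest work is that of Bressan and Nguyen \cite{BN}. For the classical law in $d\ge2$, they found continuous, non-Lipschitz velocities with no \emph{sticky} solution. We take from them the idea of arranging collisions so that none can be the first. Their obstruction depends on the sticking rule. For their countable particle configuration, the free flow still solves \eqref{eq:flow} and satisfies every entropy inequality. For a different hyperbolic system, Bressan \cite{Bressan} proved ill-posedness in two dimensions with rough data.

The results below impose no sticking rule, start from a smooth velocity, and hold in dimension three. The result for entropy solutions is stable under perturbation of the law and applies to a generic law.

\subsection{Main results}

Throughout, $\rho_0$ is a compactly supported probability measure, $u_0$ is bounded and continuous, and $T<\infty$.

\begin{definition}[Entropy solution]\label{def:entropy}
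An entropy solution on $[0,T)$ consists of a Borel family of probability measures $\rho_t$ and a Borel field $u$ such that $(1+|u|)(1+|f(u)|)$ is integrable for $\rho_t\dd t$ and
\begin{equation}\label{eq:entropy}
\int_0^T\!\int\eta(u)\bigl(\partial_t\phi+f(u)\cdot\nabla\phi\bigr)\dd\rho_t\dd t
+\int\eta(u_0)\phi(x,0)\dd\rho_0\ge0
\end{equation}
for all convex Lipschitz $\eta:\R^d\to\R$ and all $0\le\phi\in C_c^1(\R^d\times(-\infty,T))$.
\end{definition}

Affine entropies give the weak form of \eqref{eq:system}. No Oleinik condition is required.

\begin{definition}[Lagrangian solution]\label{def:lagrange}
A Lagrangian solution on $[0,T)$ is a process $X$ with Lipschitz paths, on any probability space, such that $X(0)$ has law $\rho_0$ and \eqref{eq:flow} holds almost surely for almost every $t$, with $U_0=u_0(X(0))$.
\end{definition}

We use the jointly measurable version $\E[U_0\mid X(t)]=u(X(t),t)$, where $u$ is the density of $X(t)_\#(U_0\mathbb P)\dd t$ with respect to $X(t)_\#\mathbb P\dd t$. Particles that have met are allowed to separate again.

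In the \emph{free flow}, the particle starting at $x$ moves along $x+tf(u_0(x))$ and keeps its physical velocity. We say that the data \emph{break down at time one} in a solution class if the free flow is the unique solution of that class on $[0,1)$ and there is no solution on $[0,T)$ for any $T>1$. By \emph{smooth filament data} we mean the following: $\rho_0$ is normalized length measure on a compact subset of a line, of positive length, and $u_0\in C^\infty(\R^d)$ is bounded together with all its derivatives.

The relevant property of the law is local. Suppose that $\nabla f(\bar u)$ is invertible. For $e\ne0$, define curves $c$ and $n$ near $s=0$ by
\[
c(0)=\bar u,\qquad f(c(s))=f(\bar u)+se,\qquad n(s)=\nabla f(c(s))\,c''(s).
\]
We call $f$ \emph{twisted} at $\bar u$ if, for some $e$,
\begin{equation}\label{eq:twist}
n(0)\notin\R e,\qquad
n'(0)\notin\spn\{e,\ n(0),\ \nabla f(\bar u)c'''(0)\}.
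\end{equation}

\begin{theorem}[Generic breakdown of entropy solutions]\label{thm:main}
Let $d\ge3$.

\textup{(a)} Let a smooth law $f$ be twisted at $\bar u$, and let $\mathcal U$ be a bounded open neighbourhood of $\bar u$. For $f$, and for every smooth law sufficiently close to $f$ in $C^5(\mathcal U)$, there are smooth filament data, with $u_0$ taking values in $\mathcal U$, that break down at time one in the class of entropy solutions.

\textup{(b)} The laws that are twisted at some point are dense in $\mathcal V$ and in $\mathcal V_H$. Hence breakdown occurs for all laws in an open dense subset of $\mathcal V$, and for all laws in an open dense subset of $\mathcal V_H$.
\end{theorem}

For instance, part (a) applies to $f(u)=(u_1+u_1^3,\,u_2+u_2^3,\,u_3+u_3^3)$ and to the lattice law $f(u)=(\sin u_1,\sin u_2,\sin u_3)$; see Example~\ref{ex:component}.

For the Lagrangian equation, fix $\chi\in C_c^\infty(\R^d)$ with $\chi=1$ on $\{|u|\le4\}$, and set
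\begin{equation}\label{eq:H}
H_\alpha(u)=\tfrac12|u|^2+\alpha\chi(u)\bigl(u_1u_3(u_2-\alpha u_1^2)-u_1^2u_2\bigr).
\end{equation}
For small $\alpha$ this function is uniformly convex, and $\nabla H_\alpha$ tends to the classical law as $\alpha\to0$.

\begin{theorem}[Breakdown of the Lagrangian evolution]\label{thm:lagrange}
Let $d\ge3$ and $f=\nabla H_\alpha$, with $\alpha>0$ sufficiently small. There are smooth filament data that break down at time one in the class of Lagrangian solutions.
\end{theorem}

In both theorems the velocity is still continuous at time one. The state at that time is therefore a continuous datum for which even local existence fails. Theorem~\ref{thm:main} also rules out strong compactness for every entropy-consistent approximation scheme; see Corollary~\ref{cor:approx}.

\begin{remark}[Scope]
The mass in our examples is singular with respect to volume. Isotropic laws, including the classical and relativistic ones, are not twisted, because $e$, $c$ and $n$ then lie in one plane through the origin. The theorems make no assertion about these laws or about $d=2$. They do not exclude weak solutions of \eqref{eq:system} outside the two classes defined above.
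\end{remark}

\subsection{Construction and proof strategy}

\emph{Collisions eject mass from a line.} The model law is
\begin{equation}\label{eq:model}
f^0(u)=\bigl(u_1,\ u_2-u_1^2,\ u_3+u_1(u_2-u_1^2),\ u_4,\dots,u_d\bigr).
\end{equation}
A particle with physical velocity $(z,z^2,0,\dots,0)$ moves along the $x_1$-axis with speed $z$. For an average of such states, $f^0_2$ is the variance of $z$, and $f^0_3/f^0_2$ is its mean. A cluster therefore leaves the axis, in a direction that records its mean speed.

\emph{All mass must leave at once.} We choose a smooth speed profile that focuses, at time one, at every point of a Cantor set of positive length. In each later time interval, every positive portion of this set passes through itself. A solution has only one velocity at almost every point, so no mass can stay on the axis after time one.

\emph{No mixing occurs off the axis.} Away from the axis, the slope $x_3/x_2$ relaxes towards the local mean of $z$. The mean square of $z-x_3/x_2$ can then increase only through mass arriving from the axis. Since there is no such mass, it stays zero. Thus the position determines $z$, the variance vanishes, and no particle has left the axis. This is the contradiction.

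\emph{Stability under perturbation.} For a general law this exact identity is lost, and errors occur at the rate $f_2/x_2$, which is not integrable along trajectories. We replace the identity by two families of convex entropies adapted to each scale $r$. They show that if the local spread of speeds is at most $r$, then it is at most $r/2$. A weighted blow-up reduces every twisted law to a small perturbation of $f^0$.

Section~\ref{sec:prelim} contains the entropy tools, and Section~\ref{sec:focus} constructs the data. Section~\ref{sec:lagrange} proves Theorem~\ref{thm:lagrange}. Section~\ref{sec:stable} treats laws close to $f^0$, and Section~\ref{sec:generic} completes the proof of Theorem~\ref{thm:main}. Two routine proofs are placed in Appendix~\ref{app}.

\emph{Notation.} We write $e_1,\dots,e_d$ for the standard basis and $s_+=\max\{s,0\}$. For $\tau>0$, $\chi_\tau$ is a smooth nondecreasing function equal to $0$ on $(-\infty,\tau]$ and to $1$ on $[2\tau,\infty)$.

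\section{Entropy preliminaries}\label{sec:prelim}

Fix an entropy solution on $[0,T)$ and a compact convex set $K$ containing the range of $u_0$. Put
\[
\m=\rho_t\dd t,\qquad L=1+\max_K|f|,\qquad \D=\partial_t+f(v)\cdot\nabla_x .
\]
The operator $\D$ acts on functions of $(x,t,v)$ with $v$ held fixed. In integrals and almost-everywhere statements these functions are evaluated at $v=u(x,t)$, or at $v=u_0(x)$ when $t=0$. In spacetime, ``almost everywhere'' refers to $\m$.

\subsection{Position-dependent entropies}

\begin{lemma}[Range and support]\label{lem:range}
We have $u\in K$ almost everywhere, and $\m$ has bounded support.
\end{lemma}

Convex functionals on phase space are a familiar tool for inelastic kinetic equations \cite{ACI}. We need a version in which convexity is required only on the local range of the solution.

Let $\mathcal O\subset\R^d\times(-\infty,T)$ be open, and let $\Psi$ be $C^1$ near $\mathcal O\times K$. We call $\Psi$ \emph{admissible} on $\mathcal O$ if every point of $\mathcal O$ has a neighbourhood $\mathcal N$ and a compact convex set $K'\subset K$ such that
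\begin{itemize}
\item $u\in K'$ almost everywhere in $\mathcal N$, and $K'=K$ if $\mathcal N$ meets $\{t=0\}$;
\item $\Psi(x,t,\cdot)$ is convex on $K'$ for every $(x,t)\in\mathcal N$.
\end{itemize}

\begin{lemma}[Entropy inequality with variable coefficients]\label{lem:variable}
If $\Psi$ is admissible on $\mathcal O$ and $0\le\phi\in C_c^1(\mathcal O)$, then
\[
\int\D(\phi\Psi)\dd\m+\int(\phi\Psi)|_{t=0}\dd\rho_0\ge0 .
\]
\end{lemma}

Both lemmas are proved in Appendix~\ref{app}. Since $\m$ has bounded support, we omit cutoffs at spatial infinity from now on.

\subsection{Comparison and vanishing principles}

For $a\in\R$ and $\ell>0$, let $\mathcal W(a,\ell)=\{(x,t):|x_1-a|<\ell-Lt\}$. For large $\ell$ this wedge contains the support of $\m$.

\begin{lemma}[Comparison]\label{lem:compare}
Let $\Psi$ be $C^1$ near $\R^d\times(-1,T)\times K$ and convex in $v\in K$.

\textup{(i)} Outside a null set of times, the function
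$t\mapsto\int\Psi\dd\rho_t-\int_0^t\!\int\D\Psi\dd\rho_s\dd s$
is nonincreasing and bounded above by $\int\Psi|_{t=0}\dd\rho_0$.

\textup{(ii)} If $\Psi\le0$ holds $\rho_0$-almost everywhere on the base of a wedge, and $\D\Psi\le0$ almost everywhere in the wedge, then $\Psi\le0$ almost everywhere in the wedge.
\end{lemma}
\begin{proof}
Part (i) is Lemma~\ref{lem:variable} with test functions depending only on time. For (ii), apply (i) to $\zeta\Psi_+^2$, where
$\zeta=(\ell-Lt-x_1+a)_+^2(\ell-Lt+x_1-a)_+^2$.
The function $\zeta$ is positive exactly on the wedge, and $\D\zeta\le0$ for $v\in K$.
\end{proof}

\begin{lemma}[Mass on and off a plane]\label{lem:plane}
Suppose that $\rho_0$ is supported in $\{x_2=0\}$ and that $f_2\ge0$ on $K$.

\textup{(i)} We have $f_2(u)=0$ almost everywhere on $\{x_2=0\}$.

\textup{(ii)} Suppose also that $x_2>0$ almost everywhere. Let $\Psi$ be admissible on
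$\mathcal O_+=\{x_2>0,\ 0<t<T\}$, with $\D\Psi\le0$ and $0\le\Psi\le\gamma(t)$ almost everywhere, where $\gamma$ is bounded and $\gamma(0+)=0$. Then $\Psi=0$ almost everywhere.
\end{lemma}
\begin{proof}
(i) Apply Lemma~\ref{lem:compare}(i) to $\tau(1-x_2/\tau)_+^2$. This gives $2\int_{\{x_2=0\}}f_2\dd\m\le\tau$ for every $\tau>0$.

(ii) Let $0\le\beta\in C_c^1(0,T)$, and write $\chi_\tau=\chi_\tau(x_2)$. Then $\D\chi_\tau\ge0$. Lemma~\ref{lem:variable} with $\phi=\beta\chi_\tau$, followed by the continuity equation, gives
\[
-\int\beta'\chi_\tau\Psi\dd\m
\le\|\gamma\|_\infty\int\beta\,\D\chi_\tau\dd\m
=-\|\gamma\|_\infty\int\beta'\chi_\tau\dd\m .
\]
As $\tau\downarrow0$, we have $\chi_\tau\to1$ almost everywhere, so the right side tends to $-\|\gamma\|_\infty\int_0^T\beta'\dd t=0$. Hence $t\mapsto\int\Psi\dd\rho_t$ is essentially nonincreasing. It lies between $0$ and $\gamma(t)$, so it vanishes.
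\end{proof}

\section{Focusing construction}\label{sec:focus}

The same scalar speed profile serves for both theorems. We construct it and then reduce breakdown to local nonexistence from the focused state.

\subsection{The speed profile}

Let $S\subset(0,1)$ be compact, nowhere dense and of positive length. Choose $h\in C^\infty(\R;[0,1])$ whose zero set is exactly $S$ and which equals one outside $(0,1)$. Define
\[
\lambda(a)=\int_a^\infty(1-h(s))\dd s\in[0,1],\qquad Y_t(a)=a+t\lambda(a).
\]
Since $Y_t'=1-t+th$, the map $Y_t$ is a diffeomorphism of $\R$ for $t<1$. The map $Y_1$ is a homeomorphism, because $h>0$ on a dense set.

Put $\lambda_*=\lambda\circ Y_1^{-1}$, which is uniformly continuous. Let $\varrho$ be the image under $Y_1$ of normalized Lebesgue measure on $S$.

\begin{lemma}[Every portion of the focused state crosses itself]\label{lem:cross}
Let $T>0$ and $\varrho(E)>0$. There is no Borel function $b$ such that
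\[
\lambda_*(y)=b\bigl(y+t\lambda_*(y),t\bigr)
\quad\text{for $\varrho\otimes\mathrm dt$-almost every }(y,t)\in E\times(0,T).
\]
\end{lemma}
\begin{proof}
Suppose that $b$ exists. The set $E'=S\cap Y_1^{-1}(E)$ has positive length, and
\begin{equation}\label{eq:single}
\lambda(a)=b(Y_{1+t}(a),t)\quad\text{for Lebesgue-almost every }(a,t)\in E'\times(0,T).
\end{equation}
After shrinking $E'$, we may assume that it lies in an interval on which $h<T/(1+T)$.

For distinct $a,a'$ in this interval, let $\bar h>0$ be the mean of $h$ between them. Then
$\lambda(a)-\lambda(a')=-(1-\bar h)(a-a')\ne0$, and
\[
Y_{1+t}(a)=Y_{1+t}(a')\quad\text{at}\quad t=t(a,a')=\frac{\bar h}{1-\bar h}\in(0,T).
\]
Differentiating the first equality with respect to $a'$ gives, for $a'\in S$,
\[
(\lambda(a)-\lambda(a'))\,\partial_{a'}t=Y_{1+t}'(a')=-t\ne0 .
\]
Thus $(a,a')\mapsto(a,t(a,a'))$ is a local diffeomorphism near every off-diagonal point of $E'\times E'$. The same holds for $(a,a')\mapsto(a',t(a,a'))$.

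Consequently, for almost every pair in $E'\times E'$, identity \eqref{eq:single} holds at time $t(a,a')$ for both $a$ and $a'$. This gives $\lambda(a)=\lambda(a')$, a contradiction.
\end{proof}

\subsection{Uniqueness before focusing and restarting the flow}

Suppose that a smooth curve $c:[0,1]\to\R^d$ satisfies $f(c(s))=se_1$. The smooth filament data are
\begin{equation}\label{eq:data}
\rho_0=\text{normalized length on }Se_1,\qquad u_0(x)=c(\lambda(x_1)).
\end{equation}
At time one their free flow reaches the \emph{focused data}
\begin{equation}\label{eq:focused}
\rho_*=(y\mapsto ye_1)_\#\varrho,\qquad u_*(x)=c(\lambda_*(x_1)).
\end{equation}
For both pairs we take $K=\conv c([0,1])$. The next proof is the standard relative entropy argument \cite{Dafermos}; compare \cite{GRSW} for the classical pressureless system.

\begin{proposition}[Reduction to the focused data]\label{prop:restart}
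In either solution class, the free flow is the unique solution on $[0,1)$ with data \eqref{eq:data}. A solution on $[0,T)$ with $T>1$ yields, by translation in time, a solution of the same class on $[0,T-1)$ with data \eqref{eq:focused}.
\end{proposition}
\begin{proof}
The field $U(x,t)=c(\lambda(Y_t^{-1}(x_1)))$ is smooth for $t<1$ and satisfies $\partial_tU+\nabla U\,f(U)=0$. Hence the free flow is a solution in both classes on $[0,1)$. On each interval $[0,t_1]$ with $t_1<1$, the gradient $\nabla U$ is bounded.

\emph{Entropy solutions.} The function $\Psi=|v-U|^2$ is convex in $v$, and on $[0,t_1]$
\[
\D\Psi=-2(v-U)\cdot\nabla U\,(f(v)-f(U))\le C\Psi .
\]
Lemma~\ref{lem:compare}(i) and Gronwall's inequality give $u=U$ almost everywhere for $t<1$. Applying the same lemma to $\pm\varphi(Y_t^{-1}(x_1),x_2,\dots,x_d)$, for $\varphi\in C_c^1$, identifies $\rho_t$ with the free flow.

Along the free flow, the part of \eqref{eq:entropy} over $(0,1)$ and the initial term add up to $\int\eta(u_*)\phi(x,1)\dd\rho_*$. What remains is the entropy inequality on $[1,T)$ with data \eqref{eq:focused}.

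\emph{Lagrangian solutions.} Put $p=\E[U_0\mid X(t)]$ and $q=U(X(t),t)$. Then $\dot q=\nabla U\,(f(p)-f(q))$ is a function of $X(t)$. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\E|U_0-q|^2=-2\E[(p-q)\cdot\dot q]
\le C\E|p-q|^2\le C\E|U_0-q|^2 .
\]
It follows that $U_0=q=p$ for $t<1$, so the paths are free. By continuity, $X(1)$ has law $\rho_*$ and $U_0=u_*(X(1))$. Thus $X(1+\cdot)$ is a Lagrangian solution with data \eqref{eq:focused}.
\end{proof}

\section{Breakdown of the Lagrangian evolution}\label{sec:lagrange}

For the law $f=\nabla H_\alpha$, the mechanism described in the introduction is exact. On the disc where $u_3=\dots=u_d=0$ and $|u|\le3$,
\begin{equation}\label{eq:onplane}
f(u)=\bigl(u_1-2\alpha u_1u_2,\ u_2-\alpha u_1^2,\ \alpha u_1(u_2-\alpha u_1^2),\ 0,\dots,0\bigr).
\end{equation}
The point $(z,\alpha z^2,0,\dots,0)$ is mapped to $(z-2\alpha^2z^3)e_1$. For small $\alpha$, the function $z-2\alpha^2z^3$ maps $[0,2]$ diffeomorphically onto an interval containing $[0,1]$. Reparametrizing this parabola gives the curve $c$ in \eqref{eq:data}.

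\begin{proof}[Proof of Theorem~\ref{thm:lagrange}]
By Proposition~\ref{prop:restart}, it suffices to exclude a Lagrangian solution $X$ on $[0,T)$, $T>0$, with the focused data. Write $X(0)=ye_1$ and $U_0=(Z,\alpha Z^2,0,\dots,0)$. Here $Z=\zeta(y)\in[0,2]$, and $\zeta$ has a modulus of continuity $\omega$. Set
\[
m=\E[Z\mid X(t)],\qquad w=\E[(Z-m)^2\mid X(t)].
\]
By \eqref{eq:onplane},
\begin{equation}\label{eq:transverse}
\dot X_2=\alpha w\ge0,\qquad \dot X_3=\alpha m\dot X_2,\qquad X_j=0\quad(j\ge4).
\end{equation}

\emph{Step 1. Almost every particle leaves the axis immediately.} Suppose that $G=\{X_2(t_0)=0\}$ has positive probability for some $t_0>0$. On $G$, we have $w=0$ for almost every $t<t_0$. Since $Z=m$ almost surely on $\{w=0\}$, it follows that $u(X(t),t)=U_0$ almost everywhere on $G\times(0,t_0)$. Hence, on this set,
\[
X(t)=(y+t\lambda_*(y))e_1,\qquad \lambda_*(y)=f_1\bigl(u(X(t),t)\bigr).
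\]
The law of $y$ on $G$ is a nonzero measure bounded by $\varrho$. Lemma~\ref{lem:cross}, applied to the set where its density is positive, gives a contradiction. Thus $X_2(t)>0$ almost surely for every $t>0$.

\emph{Step 2. The initial slope.} Put $\theta=X_3/(\alpha X_2)$. Since $|X_1(t)-y|\le Lt$, we have $|Z-\zeta(X_1(t))|\le\omega(Lt)$. Conditioning on $X(t)$ gives $|m-Z|\le2\omega(Lt)$. By \eqref{eq:transverse}, $\theta(t)$ is an average of $m$ over $(0,t)$ with weight $\dot X_2$. Therefore
\begin{equation}\label{eq:slope0}
0\le\theta\le2,\qquad|\theta(t)-Z|\le2\omega(Lt).
\end{equation}

\emph{Step 3. The slope determines the label.} We have $\dot\theta=(m-\theta)\dot X_2/X_2$. The product $\chi_\tau(X_2)\dot\theta$ is a bounded function of $X(t)$, so $Z$ may be replaced by $m$ when integrated against it. Thus
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\E\bigl[\chi_\tau(X_2)(Z-\theta)^2\bigr]
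&=\E\bigl[\chi_\tau'(X_2)\dot X_2(Z-\theta)^2\bigr]
-2\E\Bigl[\chi_\tau(X_2)(m-\theta)^2\frac{\dot X_2}{X_2}\Bigr]\\
&\le4\frac{\mathrm d}{\mathrm dt}\E\chi_\tau(X_2).
\end{align*}
Integrate over $(s,t)$ with $s>0$, and let $\tau\downarrow0$. By Step 1 the right side tends to zero, so
$\E(Z-\theta(t))^2\le\E(Z-\theta(s))^2$.
Letting $s\downarrow0$ and using \eqref{eq:slope0}, we obtain $Z=\theta(t)$ almost surely.

Hence $Z$ is a function of $X(t)$, and $w=0$. Now \eqref{eq:transverse} gives $X_2\equiv0$, contrary to Step 1.
\end{proof}

\section{Breakdown of entropy solutions near the model law}\label{sec:stable}

This section proves the stable form of the obstruction.

\begin{theorem}[Stability of breakdown]\label{thm:stable}
Let $d\ge3$. There is $\delta>0$ with the following property. If $f$ is smooth and
$\|f-f^0\|_{C^5([-10^3,10^3]^d)}\le\delta$, then there is a curve $c$ in this cube with $f(c(s))=se_1$, and the data \eqref{eq:data} break down at time one in the class of entropy solutions.
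\end{theorem}

We decrease $\delta$ finitely many times below. Constants $C$ are independent of $\delta$ and of the parameters $\sigma,r$.

\subsection{Adapted coordinates and convex functions}

The law $f^0$ is a polynomial diffeomorphism. For small $\delta$ there is therefore a smooth curve $c:[-25,25]\to\R^d$ with $f(c(s))=se_1$, lying within $C\delta$ of $(s,s^2,0,\dots,0)$ in $C^5$. For $j\ge3$, put
\[
\psi_j(s)=\frac{\nabla^2f_j(c(s))(c'(s),c'(s))}{\nabla^2f_2(c(s))(c'(s),c'(s))}.
\]
For $f=f^0$ the denominator is $-2$, $\psi_3(s)=s$, and $\psi_j=0$ for $j\ge4$. On the cube $\mathcal Q=[-21,21]^d$, define
\[
\mu=\psi_3(f_1),\qquad V=f_2,\qquad \kappa_j=f_j-\psi_j(f_1)V\quad(j\ge3),\qquad
\Phi=(\mu,V,\kappa).
\]
Then $\Phi$ is within $C\delta$ in $C^3(\mathcal Q)$ of the diffeomorphism
\[
\Phi^0(v)=(v_1,\ v_2-v_1^2,\ v_3,\dots,v_d).
\]
In particular $\Phi$ is injective. Along the curve $c$ we have
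\begin{equation}\label{eq:flat}
V=0,\qquad\kappa=0,\qquad\nabla^2\kappa(c',c')=0,
\end{equation}
where the last identity follows from $\nabla V\cdot c'=0$ and the choice of $\psi_j$. We parametrize the curve by $c_\sigma=\Phi^{-1}(\sigma e_1)$, $|\sigma|\le3$.

For $|\sigma|\le2$ and $0<r\le1$, introduce the scaled functions
\[
M=\frac{\mu-\sigma}r,\qquad W=\frac V{r^2},\qquad N=(N_3,\dots,N_d)=\frac\kappa{r^3},
\]
and the affine chart
\[
A_{\sigma,r}(m)=c_\sigma+\nabla\Phi(c_\sigma)^{-1}(rm_1,\,r^2m_2,\,r^3m_3,\dots,r^3m_d),
\qquad m\in\B=[-3,3]^d .
\]
Its image lies in $[-19,19]^d$ when $f=f^0$, and hence in $\mathcal Q$ for small $\delta$.

\begin{lemma}[Approximation by the model at every scale]\label{lem:scale}
Uniformly in $\sigma$ and $r$,
\begin{equation}\label{eq:scale}
\|(M,W,N)\circ A_{\sigma,r}-\Phi^0\|_{C^2(\B)}\le C\delta .
\end{equation}
If $v\in\mathcal Q$ satisfies $|M|\le5/4$, $0\le W\le1$ and $|N|\le1$, then $v=A_{\sigma,r}(m)$ for some $m\in\B$ with $|m-(M,W+M^2,N)|\le C\delta$.
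\end{lemma}
\begin{proof}
Let $R(n)=\Phi(c_\sigma+\nabla\Phi(c_\sigma)^{-1}n)-\sigma e_1-\Phi^0(n)$. This function vanishes identically when $f=f^0$, so $\|R\|_{C^3(\B)}\le C\delta$. Also $R(0)=0$ and $\nabla R(0)=0$. The vector $\nabla\Phi(c_\sigma)^{-1}e_1$ is tangent to $c$, so \eqref{eq:flat} gives $\partial_1^2R_k(0)=0$ for $k\ge3$.

Put $p_i=\min\{i,3\}$ and $n_i=r^{p_i}m_i$. The $k$th component of the error in \eqref{eq:scale} is $r^{-p_k}R_k(n)$. Its second derivatives in $m$ are $r^{p_i+p_j-p_k}\partial_i\partial_jR_k(n)$. The exponent is nonnegative unless $i=j=1$ and $k\ge3$. In that case it is $-1$, and $|\partial_1^2R_k(n)|\le C\delta|n|\le C\delta r$. Integration from the origin proves \eqref{eq:scale}.

For the last assertion, the point $(\Phi^0)^{-1}(M,W,N)=(M,W+M^2,N)$ lies in $\B$, at distance at least $2/5$ from its boundary. By \eqref{eq:scale} and the inverse function theorem, the value $(M,W,N)$ is attained at $A_{\sigma,r}(m)$ for some $m$ as stated. Injectivity of $\Phi$ gives $v=A_{\sigma,r}(m)$.
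\end{proof}

Fix a smooth $g:\R\to[0,20]$ with $g(W)=1/W$ for $W\ge1/10$. For $\xi\in\R^{d-2}$ with $|\xi|\le1$, define
\begin{equation}\label{eq:barriers}
\begin{gathered}
\Xi=-W+\tfrac18W^2+|N|^2,\qquad \Theta_\xi=\xi\cdot N+\eps\,\Xi,\\
\Upsilon=W+W^2+\Lambda|N|^2+16\bigl(M+g(W)N_3\bigr)^2 .
\end{gathered}
\end{equation}
Let $\B'=\{m\in\B:|(m_3,\dots,m_d)|\le2\eps\}$.

\begin{lemma}[Convexity]\label{lem:convex}
One can choose $\Lambda>0$, then $\eps\in(0,1/100)$ with $(\Lambda+256)\eps^2<1/10$, and then $\delta$, so that the following holds for all $\sigma$, $r$ and $\xi$. The functions $\Xi$ and $\Theta_\xi$ have positive definite Hessians on $A_{\sigma,r}(\B)$, and $\Upsilon$ has a positive definite Hessian on $A_{\sigma,r}(\B')$.
\end{lemma}
\begin{proof}
The charts are affine. By \eqref{eq:scale} and compactness, it suffices to treat the case $(M,W,N)=\Phi^0(m)$. Then $M$ and $N$ are linear, $\nabla^2W=-2\,\mathrm dM^2$, and $W\le3$ on $\B$. The differentials $\mathrm dM,\mathrm dW,\mathrm dN_j$ form a basis at every point. We find
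\[
\nabla^2\Xi=\bigl(2-\tfrac12W\bigr)\mathrm dM^2+\tfrac14\mathrm dW^2+2|\mathrm dN|^2>0,
\qquad\nabla^2\Theta_\xi=\eps\nabla^2\Xi .
\]
At points of $\B$ where $N=0$,
\begin{align*}
\nabla^2\Upsilon
&=-2(1+2W)\mathrm dM^2+2\,\mathrm dW^2+2\Lambda|\mathrm dN|^2
+32(\mathrm dM+g\,\mathrm dN_3)^2+64Mg'\,\mathrm dW\,\mathrm dN_3\\
&\ge2\,\mathrm dM^2+2\,\mathrm dW^2+(2\Lambda-32g^2)|\mathrm dN|^2
-192|g'|\,|\mathrm dW|\,|\mathrm dN| .
\end{align*}
This is positive definite for large $\Lambda$. By continuity, $\nabla^2\Upsilon$ is positive definite on $\B'$ when $\eps$ is small.
\end{proof}

We also take $\delta$ so small that the error $C\delta$ in Lemma~\ref{lem:scale} is at most $\eps$.

\begin{lemma}[Averages over a short arc]\label{lem:hull}
If $v\in\conv\{c_{\sigma'}:|\sigma'-\sigma|\le r\}$, then $v\in A_{\sigma,r}(\B)$, and at $v$
\[
\Xi\le0,\qquad|\mu-\sigma|\le2r,\qquad0\le V\le2r^2,\qquad|\kappa|\le rV .
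\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:scale}, in the chart $A_{\sigma,r}$ the arc lies within $C\delta$ of $\{(s,s^2,0,\dots,0):|s|\le1\}$. Its convex hull therefore lies in $\B$, and $|M|\le2$ and $W\le2$ on it. Each $\Theta_\xi$ is convex and vanishes on the arc, so $\Theta_\xi\le0$ on the hull. Taking the supremum over $\xi$ gives $|N|\le-\eps\,\Xi\le\eps W$. The assertions follow.
\end{proof}

Since $\psi_3([0,1])\subset[-1/10,11/10]$, this lemma applies to $K=\conv c([0,1])$ with $(\sigma,r)=(1/2,1)$. In particular,
\begin{equation}\label{eq:cone}
f_2\ge0,\qquad|f_j|\le Cf_2\quad(j\ge3)\qquad\text{on }K .
\end{equation}

\subsection{Departure from the axis}

For the rest of this section, assume for contradiction that $(\rho,u)$ is an entropy solution on $[0,T)$, $T>0$, with the focused data \eqref{eq:focused}.

\begin{proposition}[No mass remains on the axis]\label{prop:leave}
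We have $x_2>0$ almost everywhere.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:compare}(ii) to $\pm x_j-Cx_2$ in a large wedge. By \eqref{eq:cone}, this gives $|x_j|\le Cx_2$ almost everywhere for $j\ge3$. Thus $x_2\ge0$, and the mass in $\{x_2=0\}$ lies on the $x_1$-axis.

Take $\Xi$ with $(\sigma,r)=(1/2,1)$. It is uniformly convex and nonpositive on $K$. By Lemmas~\ref{lem:plane}(i) and~\ref{lem:hull}, we have $V=0$ and $\kappa=0$, hence $\Xi=0$, almost everywhere on $\{x_2=0\}$.

For $0\le\varphi\in C_c^\infty(\R^2)$, put
\[
\Psi_k=\Bigl(\varphi\bigl(x_1-tf_1(v),f_1(v)\bigr)+k\,\Xi(v)-kx_2\Bigr)_+^2 .
\]
For all large integers $k$, this function is convex in $v\in K$ when $-1<t<T$. The operator $\D$ annihilates the first two terms in parentheses, and $\D x_2=f_2\ge0$. Hence $\D\Psi_k\le0$. As $k\to\infty$, $\Psi_k$ converges boundedly and almost everywhere to $\varphi^2\mathbf1_{\{x_2=0\}}$.

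Let $\nu_t$ be the image of the restriction of $\rho_t$ to $\{x_2=0\}$ under $x\mapsto(x_1-tf_1(u),f_1(u))$. Let $\nu_0$ be the image of $\varrho$ under $y\mapsto(y,\lambda_*(y))$. Apply Lemma~\ref{lem:compare}(i) with a countable dense family of functions $\varphi$. Outside one null set of times, we obtain
\[
\nu_t\le\nu_s\le\nu_0\qquad(0<s<t).
\]
By its definition, $\nu_s$ is concentrated on $\{(y,z):z=b(y+sz,s)\}$, where $b(x_1,s)=f_1(u(x_1e_1,s))$.

Suppose that $\nu_t\ne0$ at a nonexceptional time $t$. Let $E$ be the set of $y$ for which its density with respect to $\nu_0$ is positive at $(y,\lambda_*(y))$. Then $\varrho(E)>0$, and $\lambda_*(y)=b(y+s\lambda_*(y),s)$ almost everywhere on $E\times(0,t)$. This contradicts Lemma~\ref{lem:cross}.
\end{proof}

On $\mathcal O_+$, define the slope $\theta(x)=x_3/x_2$. For $r>0$, consider the property
\begin{equation}\tag{$P_r$}
|\mu(u)-\theta|\le r,\qquad0\le V(u)\le r^2,\qquad|\kappa(u)|\le rV(u).
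\end{equation}
Let $\omega$ be a strictly increasing modulus of continuity of $\psi_3\circ\lambda_*$, and put $r(t)=5\omega(2Lt)$. We shorten the time interval so that $r(T)\le1$.

\begin{lemma}[Initial localization]\label{lem:initial}
At almost every $(x,t)$, property $(P_{r(t)})$ holds and $|\theta|\le17/10$.
\end{lemma}
\begin{proof}
Fix a wedge $\mathcal W(a,\ell)$ with $\ell\le2LT$. Set $\sigma=\psi_3(\lambda_*(a))$ and $r=\omega(\ell)\le1/5$. On the base of the wedge, $u_*$ belongs to the arc $\{c_{\sigma'}:|\sigma'-\sigma|\le r\}$. Lemma~\ref{lem:compare}(ii), applied to countably many affine functions of $v$, shows that $u$ belongs to the convex hull of this arc almost everywhere in the wedge.

The bounds of Lemma~\ref{lem:hull} therefore hold there. In particular,
\[
|f_3-\sigma f_2|=|(\mu-\sigma)V+\kappa_3|\le3rf_2 .
\]
Comparison applied to $\pm(x_3-\sigma x_2)-3rx_2$ gives $|\theta-\sigma|\le3r$. Thus $(P_{5r})$ holds and $|\theta|\le17/10$ almost everywhere in the wedge. Finally, every point $(x,t)$ with $t>0$ lies in a wedge with rational $a,\ell$ and $\ell\le2Lt$.
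\end{proof}

\subsection{Contraction of the velocity spread}

\begin{proposition}[Improvement of scale]\label{prop:contract}
Let $0<r\le1$. If $(P_r)$ holds almost everywhere, then so does $(P_{r/2})$.
\end{proposition}
\begin{proof}
The scale $r$ is fixed throughout the proof.

\emph{Step 1. Flattening the range.} The function $\Psi=(\Theta_\xi)_+^2$ depends only on $v$ and is independent of $\sigma$. Hence $\D\Psi=0$.

We check admissibility near a point $(x_0,t_0)\in\mathcal O_+$. If $|\theta(x_0)|>2$, a neighbourhood carries no mass, and $K'$ can be a single point. Otherwise put $\sigma=\theta(x_0)$, and choose a neighbourhood in $\mathcal O_+$ on which $|\theta-\sigma|\le r/4$. By $(P_r)$ and Lemma~\ref{lem:scale}, we have $u\in K\cap A_{\sigma,r}(\B)$ almost everywhere there. By Lemma~\ref{lem:convex}, $\Psi$ is convex on this set.

By Lemma~\ref{lem:initial}, $\Psi$ tends to zero along the solution, essentially uniformly as $t\downarrow0$. Lemma~\ref{lem:plane}(ii) now gives $\Theta_\xi\le0$ almost everywhere. Using a countable dense set of vectors $\xi$, we conclude that
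\begin{equation}\label{eq:thin}
|N|\le\eps W\le\eps\qquad\text{almost everywhere}.
\end{equation}

\emph{Step 2. An entropy centred at the slope.} Now replace $\sigma$ by $\theta(x)$ in $M$ and $\Upsilon$, and put $\Psi=(\Upsilon-\frac14)_+^2$. In the neighbourhoods of Step 1, \eqref{eq:thin} and Lemma~\ref{lem:scale} place $u$ in $K\cap A_{\theta(x_0),r}(\B')$. On this compact convex set, the $v$-Hessian of $\Upsilon$ is positive definite at $x=x_0$, and hence for $x$ near $x_0$. Thus $\Psi$ is admissible on $\mathcal O_+$. Along the solution it is bounded by $(P_r)$, and it vanishes for small $t$ by Lemma~\ref{lem:initial}.

Since $\D\theta=(f_3-\theta f_2)/x_2=r^3(MW+N_3)/x_2$, we have
\[
\D\Upsilon=-\frac{32r^2}{x_2}\bigl(M+g(W)N_3\bigr)(MW+N_3).
\]
There are three cases.
\begin{itemize}
\item If $W\ge1/10$, the product of the last two factors is $W(M+N_3/W)^2\ge0$.
\item If $W<1/10$ and $|M|\ge2\eps$, then \eqref{eq:thin} gives $|g(W)N_3|\le2\eps\le|M|$ and $|N_3|\le|M|W$. The product is again nonnegative.
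\item If $W<1/10$ and $|M|<2\eps$, then $\Upsilon\le\frac{11}{100}+(\Lambda+256)\eps^2<\frac14$.
\end{itemize}
In each case $\D\Psi\le0$. By Lemma~\ref{lem:plane}(ii), $\Upsilon\le1/4$ almost everywhere.

\emph{Step 3. The improved bounds.} It follows that $W\le1/4$ and $|M+g(W)N_3|\le1/8$. By \eqref{eq:thin}, we then have $|M|\le1/8+5\eps\le1/2$ and $|N|\le W/2$. These inequalities are $(P_{r/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By Lemma~\ref{lem:initial}, $(P_1)$ holds almost everywhere. Iterating Proposition~\ref{prop:contract} gives $f_2(u)=V(u)=0$ almost everywhere. Lemma~\ref{lem:compare}(i) with $\Psi=x_2$ then yields $\int x_2\dd\rho_t\le0$ for almost every $t$. This contradicts Proposition~\ref{prop:leave}.

Hence the focused data have no entropy solution on any time interval. Proposition~\ref{prop:restart} completes the proof.
\end{proof}

\section{Generic velocity laws and consequences}\label{sec:generic}

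It remains to reduce twisted laws to Theorem~\ref{thm:stable} and to show that they are dense.

\subsection{Normal form and density}

Let $A,B$ be invertible matrices, and put
\begin{equation}\label{eq:affine}
\tilde f(\tilde u)=B\bigl(f(\bar u+A\tilde u)-f(\bar u)\bigr).
\end{equation}
The substitution $u=\bar u+A\tilde u$, $\tilde x=B(x-tf(\bar u))$ is a bijection between entropy solutions for $f$ and for $\tilde f$. It preserves smooth filament data, free flows and condition \eqref{eq:twist}. We may therefore normalize $\bar u=0$, $f(0)=0$ and $\nabla f(0)=I$.

Give $u_j$ the weight $w_j$, where $w=(1,2,3,\frac52,\dots,\frac52)$. In the Taylor expansion of $f_j$, write $\simeq$ for equality up to monomials of weight greater than $w_j$. The only nonlinear monomials of weight at most three are $u_1^2$, $u_1u_2$ and $u_1^3$. Thus
\[
f_1\simeq u_1,\qquad
f_3\simeq u_3+a_3u_1^2+bu_1u_2+b'u_1^3,\qquad
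f_j\simeq u_j+a_ju_1^2\quad(j\ne1,3).
\]

\begin{lemma}[Normal form of a twisted law]\label{lem:normal}
A law is twisted at $\bar u$ if and only if, in some such normalization,
\begin{equation}\label{eq:normal}
a_2\ne0,\qquad a_j=0\quad(j\ge3),\qquad b\ne0,\qquad b'=a_2b .
\end{equation}
\end{lemma}
\begin{proof}
For $e=e_1$, differentiation of $f(c(s))=se_1$ gives $n(0)=c''(0)=-\partial_1^2f(0)$. Hence $n_j(0)=-2a_j$ for $j\ge2$. Suppose that $a_j=0$ for all $j\ge3$. Expanding $f_3(c(s))=0$ to third order, and using $n'(0)=\nabla^2f(0)(e_1,c''(0))+c'''(0)$, we obtain
\begin{equation}\label{eq:third}
c_3'''(0)=6(a_2b-b'),\qquad n_3'(0)=-2a_2b+c_3'''(0).
\end{equation}
Under \eqref{eq:normal}, we have $n(0)\notin\R e_1$, and the third coordinate vanishes on $e_1$, $n(0)$ and $c'''(0)$ but not on $n'(0)$. This gives \eqref{eq:twist}.

Conversely, assume \eqref{eq:twist}. Make the same linear change in source and target, so that $e=e_1$, $n(0)=e_2$, and the third coordinate vanishes on $c'''(0)$ but not on $n'(0)$. Then $a_2=-1/2$ and $a_j=0$ for $j\ge3$. The remaining conditions follow from \eqref{eq:third}.
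\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part (a).} Use coordinates in which \eqref{eq:normal} holds. Divide $u_2$ and $f_2$ by $-a_2$, and divide $u_3$ and $f_3$ by $-a_2b$. Then $f_j\simeq f_j^0$ for every $j$. The rescaled laws
\[
f^\tau_j(u)=\tau^{-w_j}f_j(\tau^{w_1}u_1,\dots,\tau^{w_d}u_d)
\]
converge to $f^0$ in $C^5$ on bounded sets as $\tau\downarrow0$. Indeed, each extra monomial in the cubic Taylor polynomial acquires a positive power of $\tau$. A derivative of order $k\le5$ of the rescaled remainder is $O(\tau^{-3+k+(4-k)_+})=O(\tau)$.

Fix $\tau$ so that $f^\tau$ is within $\delta/2$ of $f^0$ on the cube of Theorem~\ref{thm:stable}, and so that this cube corresponds to a subset of $\mathcal U$. After the same affine changes, every law sufficiently close to $f$ in $C^5(\mathcal U)$ satisfies the hypothesis of that theorem.

\emph{Part (b).} Let $f\in\mathcal V$, and normalize it at $\bar u=0$. If $f$ is a gradient, take $A=B=\nabla f(0)^{-1/2}$ in \eqref{eq:affine}, which preserves gradients.

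The quadratic map $q(e)=\nabla^2f(0)(e,e)$ has a unit vector $e$ with $q(e)\in\R e$; see \cite{KY}. To recall the reason, otherwise $q/|q|$ would be an even self-map of the sphere homotopic to the identity. This is impossible, since an even map has even degree.

Rotate source and target so that $e=e_1$ and $\partial_1^3f(0)\in\spn\{e_1,e_2\}$. Then $a_j=0$ for all $j\ge2$, and $b'=0$. With $\chi$ as in \eqref{eq:H}, replace $f$ by
\[
f+\alpha\nabla\Bigl[\chi(u)\bigl(u_1^2u_2+u_1u_2u_3+(b+\alpha)u_1^3u_3\bigr)\Bigr].
\]
The coefficients $(a_2,b,b')$ become $(\alpha,\,b+\alpha,\,\alpha(b+\alpha))$, and $a_j$ remains zero for $j\ge3$. Hence \eqref{eq:normal} holds for all sufficiently small $\alpha\ne0$.

In the original variables, the perturbation has fixed compact support and tends to zero with all derivatives as $\alpha\to0$. It therefore preserves \eqref{eq:law} for small $\alpha$, and it is a gradient when $f\in\mathcal V_H$. This proves density. The neighbourhoods supplied by part (a) form the required open dense sets.
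\end{proof}

\subsection{Explicit laws and approximation schemes}

\begin{example}[Componentwise laws]\label{ex:component}
Let $\mathfrak f:\R\to\R$ be smooth and odd, with $\mathfrak f'(0)>0$ and $\mathfrak f'''(0)\ne0$. Then $f(u)=(\mathfrak f(u_1),\mathfrak f(u_2),\mathfrak f(u_3))$ is twisted at points arbitrarily close to the origin.

To see this, let $\mathfrak g$ be the local inverse of $\mathfrak f$, and put $P=\mathfrak g''/\mathfrak g'$ and $Q=\mathfrak g'''/\mathfrak g'$. Then $P$ is odd, $Q$ is even, $P'=Q-P^2$ and $Q(0)\ne0$. For small $z\ne0$ we have $P(z)\ne0$ and $Q(z)/Q(0)>0$. Choose
\[
f(\bar u)=(z,-z,0),\qquad e=\bigl(1,1,\sqrt{Q(z)/Q(0)}\bigr).
\]
After each component is divided by the corresponding component of $e$, the vectors $e$, $n(0)$, $\nabla f(\bar u)c'''(0)$ and $n'(0)$ become
\[
(1,1,1),\quad P(z)(1,-1,0),\quad Q(z)(1,1,1),\quad Q(z)(1,1,1)-P(z)^2(1,1,0).
\]
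Thus \eqref{eq:twist} holds. When $\mathfrak f'>0$ everywhere, the one-dimensional problem with law $\mathfrak f$ is globally well posed by \cite{CHT}, whereas the three-dimensional problem breaks down.
\end{example}

An approximate solution $(\rho^k,u^k)$ defines phase-space measures $F^k_t=(\mathrm{id},u^k(\cdot,t))_\#\rho^k_t$. The following statement also allows kinetic approximations.

\begin{corollary}[Approximation limits are not single-valued]\label{cor:approx}
Take a law and data from Theorem~\ref{thm:main}, and let $T>1$. Let $F_t^k$ be probability measures in $(x,v)$, with $|v|$ bounded uniformly on their supports, such that $F^k_t\dd t$ converges narrowly to $F$. Suppose that
\[
\liminf_{k\to\infty}\int_0^T\!\int\eta(v)\,\D\phi\dd F^k_t\dd t
+\int\eta(u_0)\phi(x,0)\dd\rho_0\ge0
\]
for all $\eta,\phi$ as in Definition~\ref{def:entropy}. Then $F$ is not concentrated on the graph of any Borel function $v=u(x,t)$.
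\end{corollary}
\begin{proof}
The time marginal of $F$ is Lebesgue measure. The integrands are continuous and bounded on the supports, so $F$ satisfies the same inequalities. If $F$ were concentrated on a graph, it would define an entropy solution on $[0,T)$.
\end{proof}

\appendix
\section{Range, support and variable entropies}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:range}]
Let $0\le\beta\in C_c^1(-\infty,T)$ be nonincreasing on $[0,T)$. Let $0\le\pi\in C_c^1(\R^d)$ equal one near the origin. In \eqref{eq:entropy}, take $\eta=\operatorname{dist}(\cdot,K)$ and $\phi=\beta(t)\pi(x/R)$. The integrability assumption allows us to let $R\to\infty$, which gives $\int\beta'\eta(u)\dd\m\ge0$. Since $\beta$ is arbitrary, $\eta(u)=0$ almost everywhere.

Now suppose that $\rho_0$ is supported in $\{|x|\le R_0\}$. Let $\zeta$ be a smooth nondecreasing function that vanishes exactly on $(-\infty,R_0]$ and is constant near $+\infty$. Take $\eta=1$ and $\phi=\beta(t)\pi(x/R)\zeta(\pm x_j-Lt)$. Since $\D[\zeta(\pm x_j-Lt)]\le0$ for $v\in K$, the same argument gives $\pm x_j\le R_0+Lt$ almost everywhere.
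\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:variable}]
By a partition of unity, we may assume that $\phi$ is supported in one neighbourhood $\mathcal N$, with associated set $K'$. Write $z=(x,t)$. For $z'$ in the support of $\phi$ and large $C$, the function
\[
\eta_{z'}(v)=\min_{v'\in K'}\bigl\{\phi(z')\Psi(z',v')+C|v-v'|\bigr\}
\]
is a convex Lipschitz extension of $\phi(z')\Psi(z',\cdot)$ from $K'$.

Let $j_\tau\ge0$ be a spacetime mollifier of small radius $\tau$. Apply \eqref{eq:entropy} with entropy $\eta_{z'}$ and test function $j_\tau(\cdot-z')$, which is supported in $\mathcal N$. Integration in $z'$ gives the asserted inequality with $\phi\Psi$ replaced by its mollification in $z$. As $\tau\downarrow0$, this mollification and its $z$-gradient converge uniformly on $\R^{d+1}\times K'$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACI} M. Agueh, G. Carlier and R. Illner, Remarks on a class of kinetic models of granular media: asymptotics and entropy bounds, \emph{Kinet. Relat. Models} 8 (2015).
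\bibitem{BD} S. Bianchini and S. Daneri, On the sticky particle solutions to the multi-dimensional pressureless Euler equations, arXiv:2004.06557.
\bibitem{Bouchut} F. Bouchut, On zero pressure gas dynamics, in \emph{Advances in Kinetic Theory and Computing}, World Scientific, 1994, 171--190.
\bibitem{BG} Y. Brenier and E. Grenier, Sticky particles and scalar conservation laws, \emph{SIAM J. Numer. Anal.} 35 (1998), 2317--2328.
\bibitem{Bressan} A. Bressan, An ill posed Cauchy problem for a hyperbolic system in two space dimensions, \emph{Rend. Sem. Mat. Univ. Padova} 110 (2003), 103--117.
\bibitem{BN} A. Bressan and T. Nguyen, Non-existence and non-uniqueness for multidimensional sticky particle systems, \emph{Kinet. Relat. Models} 7 (2014), 205--218.
\bibitem{CHT} G. Cao, F. Huang and G. Tang, One-dimensional pressureless flow with a nonlinear velocity law: Bregman variational construction and well-posedness, arXiv:2610.16341.
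\bibitem{CSW} F. Cavalletti, M. Sedjro and M. Westdickenberg, A variational time discretization for compressible Euler equations, \emph{Trans. Amer. Math. Soc.} 371 (2019), 5083--5155.
\bibitem{Dafermos} C. M. Dafermos, The second law of thermodynamics and stability, \emph{Arch. Rational Mech. Anal.} 70 (1979), 167--179.
\bibitem{Dermoune} A. Dermoune, Probabilistic interpretation of sticky particle model, \emph{Ann. Probab.} 27 (1999), 1357--1367.
\bibitem{ERS} W. E, Yu. G. Rykov and Ya. G. Sinai, Generalized variational principles, global weak solutions and behavior with random initial data for systems of conservation laws arising in adhesion particle dynamics, \emph{Comm. Math. Phys.} 177 (1996), 349--380.
\bibitem{GRSW} P. Gwiazda, D. N. Reynolds, A. \'Swierczewska-Gwiazda and J. Wo\'znicki, Weak-strong stability and uniqueness of measure-valued solutions to (nonlocal) pressureless Euler-type systems, arXiv:2611.34227.
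\bibitem{Huang} F. Huang, Weak solution to pressureless type system, \emph{Comm. Partial Differential Equations} 30 (2005), 283--304.
\bibitem{HW} F. Huang and Z. Wang, Well posedness for pressureless flow, \emph{Comm. Math. Phys.} 222 (2001), 117--146.
\bibitem{HK} R. Hynd and H. K. Kim, Uniqueness of pressureless flow, arXiv:2610.11927.
\bibitem{KY} J. L. Kaplan and J. A. Yorke, Nonassociative, real algebras and quadratic differential equations, \emph{Nonlinear Anal.} 3 (1979), 49--51.
\bibitem{Sever} M. Sever, An existence theorem in the large for zero-pressure gas dynamics, \emph{Differential Integral Equations} 14 (2001), 1077--1092.
\end{thebibliography}
\end{document}
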